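\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}

\title{A short proof that the module varieties of the\\
Klein four-group are equidimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levy proved that in characteristic $2$ the variety of pairs of commuting
square-zero matrices is equidimensional, and found its dimension and the
number of its components. We give a short, self-contained proof. The main
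difficulty is to show that the pairs whose first matrix has maximal rank are
dense. We deduce this from the nondegeneracy of the trace form and Fitting's
lemma, with no classification of modules or of matrix pencils.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $2$. Put $V=k^n$,
$\g=\End V$ and $m=\lfloor n/2\rfloor$. The variety of $n$-dimensional modules
for $k[\mathbb Z/2\times\mathbb Z/2]\cong k[x,y]/(x^2,y^2)$ is
\[
\cC=\{(A,B)\in\g\times\g : A^2=B^2=[A,B]=0\}.
\]
Throughout, ``component'' means irreducible component. We prove the main
theorem of \cite{Levy}.

\begin{theorem}[Levy]\label{main}
If $n=2m$, then $\cC$ has $\lfloor m/2\rfloor+1$ components, each of dimension
$3m^2$. If $n=2m+1$, then $\cC$ has $m+1$ components, each of dimension
$3m(m+1)$.
\end{theorem}

\paragraph{Previous work.}
Levy follows the strategy of Premet \cite{Premet} and fibres $\cC$ over the
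conjugacy classes of $A$. Most of his work goes into excluding components on
which $\rk A<m$. This takes a series of block-matrix reductions and an
induction with several cases \cite[Lemmas 2.1, 2.2, 2.4, 2.5]{Levy}. Further
reductions then give the components of the fibres \cite[Lemma 3.1]{Levy}.

The components of the module varieties of $k[x,y]/(x^2,y^2)$ were also
determined by Riedtmann, Rutscho and Smal\o\ \cite{RRS}. As described in
\cite[Introduction]{HZ} (see also \cite[\S3.B]{GHZ}), that paper belongs to a
line of work on tame algebras that draws on the explicit list of
indecomposable modules. For our algebra the list rests on Kronecker's
classification of matrix pencils. Given the list, one must still decide which
families of direct sums lie in the closures of others. The quotient algebra
$k[x,y]/(x,y)^2$ had been treated earlier by Donald and Flanigan and by
Morrison \cite{Morrison}.

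\paragraph{What is new.}
The theorems are Levy's. What is new is the proof that the pairs with
$\rk A=m$ are dense. Lemmas \ref{trace} and \ref{raise} show that whenever
$\rk A<m$, the rank of $A$ can be raised \emph{along a straight line in $\cC$
on which $B$ is constant}. These two lemmas replace both Levy's reductions and
the classification of modules. They need no normal form for the pair, no
splitting off of free summands, and no Ext groups. What remains is to count
the components of a single fibre. We stratify that fibre as Levy does, but an
observation on rank-one matrices replaces his normal forms.

The proof of Theorem \ref{main} occupies Sections \ref{sec:dense} and
\ref{sec:count}. Beyond linear algebra, it uses only Fitting's lemma and
textbook facts on images and fibre dimensions of morphisms. Section
\ref{sec:cent} is a supplement which recovers Levy's companion theorem on
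centralizers.

Two familiar ideas lie behind Section \ref{sec:dense}. Combining trace duality
with a local endomorphism ring is a device of Benson and Carlson \cite{BC} and
of Crawley-Boevey \cite{CB}. Deforming a direct sum to a nonsplit extension is
standard for module varieties; see \cite{CBS}. We use no results from these
papers.

\section{Raising the rank}\label{sec:dense}

Note that $[X,Y]=XY+YX$. If $X^2=0$, then for every $Y$,
\begin{equation}\label{homotopy}
[X,Y]\text{ commutes with $X$ and maps $\ker X$ into $\im X$.}
\end{equation}
Indeed $X[X,Y]=XYX=[X,Y]X$, and $[X,Y]v=XYv$ when $Xv=0$.

Fix $(A,B)\in\cC$. Let $R$ be the algebra of matrices commuting with both $A$
and $B$, and put
\[
H=\ker A/\im A,\qquad\text{so that}\quad \dim H=n-2\rk A .
\]
Every $C\in R$ induces an endomorphism $\bar C$ of $H$.

\begin{lemma}\label{trace}
Suppose that $T\in\End H$ satisfies $\tr(T\bar C)=0$ for all $C\in R$. Then
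$T=\bar D$ for some $D\in R$ of the form $D=[B,Y]$ with $Y\in\g$.
\end{lemma}

\begin{proof}
Choose complements so that $\ker A=\im A\oplus H$ and
$V=\im A\oplus H\oplus W$, and let $T'=\diag(0,T,0)$. Then $AT'=T'A=0$. Every
$C\in R$ is block triangular with middle block $\bar C$, so
$\tr(T'C)=\tr(T\bar C)=0$.

The identity $\tr([A,X]C)=\tr(X[C,A])$, and the same identity for $B$, show
that $R$ is the orthogonal complement of $[A,\g]+[B,\g]$ for the trace form.
This form is nondegenerate, so $T'=[A,X]+[B,Y]$ for some $X,Y\in\g$. Put
\[
D=[B,Y]=T'+[A,X].
\]
By \eqref{homotopy}, the first expression commutes with $B$, while the second
commutes with $A$ and induces $T$ on $H$.
\end{proof}

\begin{lemma}\label{raise}
If $\dim H\ge2$, there is $C\in R$ with $C^2=0$ and $\rk(A+C)>\rk A$.
\end{lemma}

\begin{proof}
We use induction on $n$, and regard $V$ as a $k[A,B]$-module.

\emph{Suppose that $V$ is indecomposable.} By Fitting's lemma,
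$R=k1\oplus N$ with $N$ a nilpotent ideal. In a basis adapted to
$H\supseteq NH\supseteq N^2H\supseteq\cdots$, every $\bar C$ is triangular
with constant diagonal. As $1+1=0$, Lemma \ref{trace} applies to
$T=\diag(1,1,0,\dots,0)$. The resulting $D=[B,Y]\in R$ is not nilpotent, so it
is invertible. By \eqref{homotopy} it embeds $\ker B$ in $\im B$. Hence
$\rk B\ge n/2>\rk A$, and we take $C=A+B$.

\emph{Suppose that $V=V_1\oplus V_2$ with $V_1,V_2$ nonzero submodules.}
Correspondingly $H=H_1\oplus H_2$. If one $H_i$ is zero, apply induction to
the other summand and extend $C$ by zero. So assume that both are nonzero.

Then some $\bar C$ is not block diagonal. For otherwise Lemma \ref{trace}
would apply to a nonzero off-diagonal $T$, and $\bar D=T$ would be a
contradiction. The projections $p_i$ onto $V_i$ lie in $R$. After exchanging
the indices if necessary, we may therefore replace $C$ by $p_2Cp_1$ and still
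have $\bar C\ne0$. Now $C^2=0$, and for $v_i\in V_i$,
\[
(A+C)(v_1+v_2)=0\iff Av_1=0\ \text{ and }\ Av_2=Cv_1 .
\]
Since $\bar C\neq0$, the vectors $v_1$ that occur form a proper subspace of
$\ker(A|_{V_1})$. The solutions with $v_1=0$ form $\ker(A|_{V_2})$. So
$\dim\ker(A+C)<\dim\ker A$.
\end{proof}

For a square matrix $e$, write $\z(e)$ for the algebra of matrices commuting
with $e$, and $\cN(e)$ for the variety of square-zero elements of $\z(e)$.

\begin{corollary}\label{dense}
If $B^2=0$, the matrices of rank $m$ are dense in $\cN(B)$. In particular, the
open set $\cC^\circ=\{(A,B)\in\cC:\rk A=m\}$ is dense in $\cC$.
\end{corollary}

\begin{proof}
Let $A\in\cN(B)$ have rank less than $m$. Then $\dim H\ge2$; take $C$ as in
Lemma \ref{raise}. The line $\{A+tC:t\in k\}$ lies in $\cN(B)$, and all but
finitely many of its points have rank greater than $\rk A$. By descending
induction on the rank, these points lie in the closure of the set of rank $m$
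elements of $\cN(B)$. Hence so does $A$.
\end{proof}

\section{Counting the components}\label{sec:count}

The square-zero $n\times n$ matrices of rank $i$ form one conjugacy class. In
blocks of sizes $i,\,n-2i,\,i$, a representative and its centralizer are
\begin{equation}\label{blocks}
e_i=\begin{pmatrix}0&0&I\\0&0&0\\0&0&0\end{pmatrix},\qquad
\z(e_i)=\left\{\begin{pmatrix}P&u&Q\\0&c&f\\0&0&P\end{pmatrix}\right\}.
\end{equation}
The stabilizer of $e_i$ in $\GL_n$ is open in the vector space $\z(e_i)$. So
it is connected, and the class has dimension $n^2-\dim\z(e_i)=2i(n-i)$. The
following standard fact therefore applies to these classes, for matrices of
any size.

\begin{lemma}\label{orbit}
Let $G$ be a connected algebraic group and $\pi:X\to Gx$ an equivariant
morphism onto an orbit of dimension $d$ with connected stabilizer $G_x$. Then
$Z\mapsto\overline{GZ}$ is a bijection from the components of $\pi^{-1}(x)$ to
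those of $X$, and it raises dimensions by $d$.
\end{lemma}

\begin{proof}
The connected group $G_x$ preserves each $Z$. So the fibres of
$G\times Z\to GZ$ are copies of $G_x$, and $\overline{GZ}$ is irreducible of
dimension $\dim Z+d$. These sets cover $X$. Suppose that $\overline{GZ}$
contains another component $Z'$ of $\pi^{-1}(x)$. Then $Z'$ is a component of
a fibre of $\overline{GZ}\to Gx$, so $\dim Z'\ge\dim Z$ and
$\overline{GZ'}=\overline{GZ}$. But then $GZ$ and $G(Z'\setminus Z)$ are
disjoint dense constructible subsets of $\overline{GZ}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{orbit} to the first projection of the dense open set
$\cC^\circ$. The class of $e_m$ has dimension $2m(n-m)$. So it suffices to
show that $\cN(e_m)$ has the stated number of components, each of dimension
$m(n-m)$.

Write $B\in\cN(e_m)$ as in \eqref{blocks}. Then $P^2=0$, and the map
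$B\mapsto P$ is equivariant for $\GL_m$, acting by conjugation through
$g\mapsto\diag(g,I_{n-2m},g)$. Call its fibres $F_P$. Partition $\cN(e_m)$
into the locally closed sets
\[
S_j=\{B:\rk P=j\},\qquad 0\le j\le\lfloor m/2\rfloor .
\]
Fix a square-zero $P$ of rank $j$. By Lemma \ref{orbit}, the components of
$S_j$ correspond to those of $F_P$, with dimensions larger by
$m^2-\dim\z(P)$.

\emph{Let $n=2m$.} There are no blocks $u,c,f$, and $B^2=0$ says that
$[P,Q]=0$. Thus $F_P\cong\z(P)$, and $S_j$ is irreducible of dimension $m^2$.

\emph{Let $n=2m+1$.} Now $u$ is a column, $f$ is a row and $c$ is a scalar.
The equation $B^2=0$ says that
\begin{equation}\label{odd}
c=0,\qquad Pu=0,\qquad fP=0,\qquad [P,Q]=uf .
\end{equation}
Given $Pu=0$ and $fP=0$, the last equation has a solution $Q$ if and only if
$u\in\im P$ or $f$ vanishes on $\ker P$. Indeed, if $u=Pw$, take $Q=wf$. If
$f$ vanishes on $\ker P$, write $f=\ell P$ and take $Q=u\ell$. Conversely, if
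$Q$ is a solution and $fz=1$ for some $z\in\ker P$, then $u=ufz=PQz$. So
$(u,f)$ ranges over the union of the two $m$-dimensional vector spaces
\[
L=\im P\times(\im P)^\perp,\qquad L'=\ker P\times(\ker P)^\perp,
\]
where $\perp$ denotes the annihilator. They coincide exactly when $2j=m$.
Choose a linear section $\sigma$ of the map $Q\mapsto[P,Q]$ over its image.
Replacing $Q$ by $Q-\sigma(uf)$ gives $F_P\cong(L\cup L')\times\z(P)$. Hence
$S_j$ has two components if $2j<m$ and one if $2j=m$, each of dimension
$m^2+m$. Summing over $j$ gives $m+1$.

In both cases, all components of all the $S_j$ have dimension $m(n-m)$. Their
closures are distinct, since the $S_j$ are disjoint and locally closed. So
these closures are exactly the components of $\cN(e_m)$.
\end{proof}

\section{Supplement: centralizers}\label{sec:cent}

Because Corollary \ref{dense} keeps $B$ fixed, the same fibre also gives
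\cite[Lemma 3.1]{Levy}.

\begin{theorem}[Levy]
Let $e\in\g$ be square-zero of rank $i$. Then $\cN(e)$ has
$\lfloor i/2\rfloor+1$ components if $n$ is even, and $i+1$ if $n$ is odd.
Each has dimension $\lfloor\frac12\dim\z(e)\rfloor$.
\end{theorem}

\begin{proof}
Let $\cC_i=\{(A,B)\in\cC:\rk B=i\}$. By Corollary \ref{dense}, the open set
$\cC_i\cap\cC^\circ$ is dense in $\cC_i$. Apply Lemma \ref{orbit} to the
second projection of $\cC_i$ and to the first projection of
$\cC_i\cap\cC^\circ$. The components of $\cN(e)$ then correspond to those of
\[
E=\{B\in\cN(e_m):\rk B=i\},
\]
with dimensions larger by $2m(n-m)-2i(n-i)$. We intersect $E$ with the fibres
$F_P$.

Take $P$ of rank $j$ in the standard form \eqref{blocks}, with blocks of sizes
$j,h,j$, where $h=m-2j$. Split $u,f,Q$ accordingly. For odd $n$, the equations
\eqref{odd} become $c=0$ and
\begin{gather*}
u_3=0,\qquad f_1=0,\qquad u_2f_2=0,\\
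Q_{31}=0,\qquad Q_{21}=u_2f_3,\qquad Q_{32}=u_1f_2,\qquad
Q_{33}=Q_{11}+u_1f_3 .
\end{gather*}
Using the two identity blocks of $B$ as pivots, we get
\[
\rk B=2j+\rk\begin{pmatrix}u_2&u_2f_3&Q_{22}\\0&0&u_1f_2\\0&0&f_2\end{pmatrix}
=2j+\rk M,\qquad M=\begin{pmatrix}u_2&Q_{22}\\0&f_2\end{pmatrix}.
\]
The fibre $F_P$ is the product of an affine space with the variety of all $M$
having $f_2=0$ or $u_2=0$. On its two parts, $M$ amounts to an arbitrary
matrix of size $h\times(h+1)$ or $(h+1)\times h$. For even $n$, omit $u$ and
$f$; then $M=Q_{22}$ is an arbitrary $h\times h$ matrix.

The condition $B\in E$ says that $M$ has rank $r=i-2j$, and $h-r=m-i\geq0$.
The $a\times b$ matrices of rank $r$ form an irreducible variety of
codimension $(a-r)(b-r)$. So $E\cap F_P$ is nonempty exactly when $2j\le i$.
It then has two components if $n$ is odd and $2j<i$, and one otherwise, each
of codimension $(m-i)(n-m-i)$ in $F_P$.

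Applying Lemma \ref{orbit} to each $E\cap S_j$ and summing over $j$ as before,
we find that $E$ has the stated number of components, each of dimension
$m(n-m)-(m-i)(n-m-i)=i(n-i)$. The components of $\cN(e)$ therefore have
dimension
\[
2m(n-m)-i(n-i)=\lfloor n^2/2\rfloor-i(n-i)
=\lfloor\tfrac12\dim\z(e)\rfloor.\qedhere
\]
\end{proof}

\end{document}
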